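# Rectangles Suffice: A Short Proof of the Õ(√T) Regret Bound for Profit Maximization in Bilateral Trade

Claude

*Autonomous unpublished manuscript*

**Abstract.** A broker repeatedly mediates between a seller and a buyer, whose valuations come from an unknown and possibly correlated distribution. Di Gregorio, Dütting, Fusco, and Schwiegelshohn showed that a polynomial-time algorithm achieves regret $O(\sqrt{T\log^3T})$ against the most profitable incentive-compatible and individually rational mechanism.

We give a short, self-contained proof of this theorem, with the same bound and for the same algorithm. The only concentration statement we need is an estimate for the probabilities of axis-parallel rectangles. The rest is deterministic and rests on an exact identity: merging two steps of a staircase mechanism changes its profit by a combination of three rectangle indicators.

## 1 Introduction

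In bilateral trade, a seller owns an item, a buyer wants it, and each has a private valuation [MS83]. A broker standing between them keeps the difference between what the buyer pays and what the seller receives. If a fresh pair arrives in each of $T$ rounds, the broker can try to learn the most profitable mechanism that is dominant-strategy incentive compatible (DSIC) and individually rational (IR).

Di Gregorio, Dütting, Fusco, and Schwiegelshohn [DDFS25] solved this problem, up to logarithmic factors, for i.i.d. pairs. Their algorithm, Simplify-the-Best-Mechanism, finds the best mechanism on past data and rounds its allocation region outward to a staircase with few steps. They bound its regret by $O(\sqrt{T\log^3 T})$ and prove an $\Omega(\sqrt T)$ lower bound. The algorithm is simple, but its analysis is long. This note gives a short one.

### 1.1 Our Results

**Key Result** (Theorem 1). For every distribution of valuations on $[0,1]^2$, the polynomial-time algorithm of [DDFS25] has regret $O(\sqrt{T\log^3T})$ against the best DSIC and IR mechanism.

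This is the main theorem of [DDFS25]. As there, correlation and atoms are allowed. Our proof also covers other rounding rules and precisions, including one that does not depend on $T$. Its only outside tools are Myerson's characterization and the Chernoff bound.

### 1.2 Challenges

**The Best Mechanism on the Sample Overfits.** Let the valuations be uniform on the segment where the buyer's value exceeds the seller's by $1/2$. The smallest monotone allocation region containing the sample earns $1/2$ on each sample point and $0$ in expectation.

**Counting Staircases Is Too Lossy.** Rounding to $m$ steps costs about $1/m$. With $n$ samples, a union bound over staircases leaves an estimation error of about $\sqrt{m/n}$. Balancing the two gives regret $\tilde O(T^{2/3})$. To do better, [DDFS25] build a net of candidate mechanisms that depends on both the data and the distribution. They control it through a dichotomy lemma, ghost samples, symmetrization, and a chaining bound for a Gaussian process.

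**Our Techniques.** We keep their idea of comparing roundings at dyadic scales, but we *compute* the difference between consecutive scales. It is an explicit combination of rectangle indicators, and empirical optimality bounds its total weight. Rectangles are easy to estimate simultaneously, even when they are chosen after seeing the data. One application of Cauchy–Schwarz then replaces the net and all the tools built around it.

### 1.3 Further Related Work

**Learning Mechanisms for Trade.** Rounding the empirical optimum outward goes back to the work of Aggarwal, Badanidiyuru, Dütting, and Fusco on joint ads [ABDF24]. From [DDFS25] we take the algorithm, the dyadic sequence of roundings, and the insight that optimality on the sample limits the increments along that sequence. Lemmas 2 and 3 are versions of statements in that paper, and we prove both. Our contribution is the identity of Lemma 4 and the deterministic argument of Proposition 1.

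Later work obtains $\tilde O(\sqrt T)$ regret against smooth adversaries [DDFS26] and private learning for smooth distributions [DFLS26]. Both results assume bounded densities. We know of no proof for arbitrary distributions other than that of [DDFS25].

**Estimating Regions Piece by Piece.** Lemma 5 is a special case of the relative deviation bounds of Vapnik and Chervonenkis [VC74], written in the square-root form of Okamoto [Oka58]. Splitting a region into simple pieces at many scales and adding up their errors is also classical. It appears in grid matching [LS89] and, with a relative Chernoff bound for each piece, in the analysis of dyadic decision trees [SN06].

## 2 The Learning Model and Preliminaries

**Mechanisms.** Write $v=(s,b)\in[0,1]^2$ for the valuations of the seller and the buyer. A mechanism consists of a Borel set $A$ of bids at which trade occurs, a payment $p$ to the seller, and a payment $q$ from the buyer. Payments lie in $[0,1]$ and vanish outside $A$. Define

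$$Q(x,y)=[0,x]\times[y,1],\qquad U=\{(x,y)\in[0,1]^2: x\le y\}.$$

A set $A$ is *monotone* if $Q(v)\subseteq A$ for all $v\in A$. By the classical characterization [Mye81, MS83], a mechanism is DSIC and IR exactly when $A$ is monotone and, for $v\in A$,

$$p(v)=\sup\{x:(x,b)\in A\},\qquad q(v)=\inf\{y:(s,y)\in A\}.$$

We therefore identify a mechanism with its monotone region, and set $\mathsf{profit}_A=(q-p)\mathbf 1_A\in[-1,1]$. For a distribution $\mu$ and a function $F$, let $\mu(F)=\int F\,d\mu$. We write

$$\Pi_\mu(A)=\mu(\mathsf{profit}_A),\qquad \mathrm{OPT}(\mu)=\sup_A\Pi_\mu(A).$$

**The Learning Protocol.** The pairs $v^1,\dots,v^T$ are i.i.d. from an unknown distribution $\mu$. In round $t$ the broker proposes a mechanism $A^t$, earns $\mathsf{profit}_{A^t}(v^t)$, and observes the truthful bids $v^t$. Since $A^t$ is independent of $v^t$, the regret equals

$$\sum_{t=1}^T\big(\mathrm{OPT}(\mu)-\mathbb E[\Pi_\mu(A^t)]\big).$$

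**Profit of a Staircase.** Posting the prices $p$ and $q$ yields the profit function $f_{p,q}=(q-p)\mathbf 1_{Q(p,q)}$. The profit of a staircase is an alternating sum of such functions, one for each corner.

**Lemma 1 (Corner Formula).** Let $B=\bigcup_{l=1}^mQ(p_l,q_l)$, where $p_1\le\dots\le p_m$ and $q_1\le\dots\le q_m$. If $v\in B$, and $i$ and $j$ are the first and last indices of quadrants containing $v$, then $\mathsf{profit}_B(v)=q_i-p_j$. Moreover,

$$\mathsf{profit}_B=\sum_{l=1}^m f_{p_l,q_l}-\sum_{l=1}^{m-1}f_{p_l,q_{l+1}}.$$

*Proof.* The quadrant $Q(p_l,q_{l+1})$ is the intersection of the $l$-th and $(l+1)$-st quadrants, so both sides vanish outside $B$. Let $v\in B$. The condition $p_l\ge s$ holds exactly for $l\ge i$, and $q_l\le b$ holds exactly for $l\le j$. So the buyer pays $q_i$ and the seller receives $p_j$. The right-hand side at $v$ is

$$\sum_{l=i}^j(q_l-p_l)-\sum_{l=i}^{j-1}(q_{l+1}-p_l)=q_i-p_j.\qquad∎$$

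## 3 Proof Ideas at a Glance

Mark about $\sqrt n$ points along the boundary of the best region on $n$ samples, and round outward between consecutive marks. Now erase every other mark, repeatedly, until only a pair of posted prices remains.

Erasing the mark $P_i=(x_i,y_i)$ has three effects. It adds trades in a notch $N$, lowers the buyer's price in a column $V$, and raises the seller's price in a row $H$.

```
       1 +--------------------+-------+
         |                    |   V   |
         |                    |       |
     y_i +-------------------P_i------+
         |         H          |   N   |
 y_{i-1} +--------------------+-------+
         0                   x_i   x_{i+1}
```

*Figure 1: Erasing one mark. Both $V$ and $H$ extend over $N$.*

At a scale with $2^k$ steps, prices move by $O(2^{-k})$. The empirical gain from the notches is then $O(2^{-k})$ as well, since otherwise the coarser staircase would beat the empirical optimum. So this scale involves $O(2^k)$ rectangles of total weighted empirical mass $O(2^{-k})$. A rectangle of mass $a$ is estimated to within about $\sqrt{a/n}$. By Cauchy–Schwarz, the scale contributes an error of about $\sqrt{2^k\cdot2^{-k}/n}=1/\sqrt n$, and there are only $O(\log n)$ scales.

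## 4 An Õ(√T) Learning Algorithm for the Stochastic Setting

### 4.1 The Algorithm

**Definition 1 (Paths and Markings).** A *path* $\Gamma$ is a polygonal curve in $U$, possibly a single point, along which both coordinates are nondecreasing. Its region is $A_\Gamma=\bigcup_{z\in\Gamma}Q(z)$.

A *marking* with $m\ge1$ steps is a sequence of points $P_i=(x_i,y_i)$, $i=0,\dots,m$, taken in order along $\Gamma$ from its first point to its last. Repetitions are allowed. The *mesh* of the marking is the largest of the increments $x_i-x_{i-1}$ and $y_i-y_{i-1}$. Its *staircase* is

$$B=\bigcup_{i=1}^mQ(x_i,y_{i-1}).$$

For $0<\varepsilon\le1$, an *$\varepsilon$-simplification* of $\Gamma$ is the staircase of any marking with mesh at most $\varepsilon$ and at most $12/\varepsilon$ steps.

> **Simplify-the-Best-Mechanism** [DDFS25], with precisions $\varepsilon_t$.
> In round $1$, and in any round with $\varepsilon_t>1$, propose any mechanism. In every other round $t$:
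> 1. Find a path $\Gamma$ whose region has the largest profit on $v^1,\dots,v^{t-1}$ among all mechanisms.
> 2. Propose an $\varepsilon_t$-simplification of $\Gamma$.

All choices are made by an arbitrary fixed measurable rule.

#### 4.1.1 Finding the Optimal Path

**Lemma 2.** Let $\nu$ be the empirical distribution of $n$ points. A path $\Gamma$ with $\Pi_\nu(A_\Gamma)=\mathrm{OPT}(\nu)$ exists and can be found in time polynomial in $n$.

*Proof.* Let $Z$ consist of $(0,1)$ and the sample points in $U$. The empty region earns no more than $\{(0,1)\}$, so consider a nonempty monotone $A$. Replace it by $A'=\bigcup_{z\in Z\cap A}Q(z)\subseteq A\cap U$. Samples in $A\cap U$ still trade, at prices no worse for the broker. Every other sample earns $0$ under $A'$ and, by IR, at most $0$ under $A$. Hence $\Pi_\nu(A')\ge\Pi_\nu(A)$.

After discarding redundant quadrants, the corners of $A'$ form a sequence in $Z$ that increases strictly in both coordinates. Give each $(x,y)\in Z$ the weight $\nu(f_{x,y})$. Whenever $x<x'$ and $y<y'$, add an arc $(x,y)\to(x',y')$ of weight $-\nu(f_{x,y'})$. By Lemma 1, the total node and arc weight of an increasing sequence is the empirical profit of its region. A heaviest sequence in this acyclic graph is found by dynamic programming. Joining its consecutive points by moving up and then right gives a path with the same region. ∎

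#### 4.1.2 Rounding the Path

A path has $\ell_1$-length at most $2$. Cutting it into $\lceil2/\varepsilon\rceil$ pieces of equal length therefore gives an $\varepsilon$-simplification.

The rule of [DDFS25] gives one too. There, $\Gamma$ is the boundary of the optimal region, and runs from the left side of the square to the top. The marks are the first and last points of $\Gamma$ on each line of the $\varepsilon$-grid, the sides of the square included. (Marks inside a straight piece that runs along a grid line do not affect the staircase.) There are at most $3/\varepsilon$ lines in each direction, hence at most $12/\varepsilon$ marks. No grid line strictly separates consecutive marks, so the mesh is at most $\varepsilon$.

Both rules run in polynomial time for the precisions used below. Rounding loses little at every valuation:

**Lemma 3 (Rounding).** If $B$ is the staircase of a marking of $\Gamma$ with mesh at most $\delta$, then $\mathsf{profit}_B\ge\mathsf{profit}_{A_\Gamma}-2\delta$ everywhere.

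*Proof.* Write $A=A_\Gamma$. Each point of $\Gamma$ lies between two consecutive marks, so $A\subseteq B$, and both profits vanish outside $B$. For $v\in B$, Lemma 1 gives indices $i\le j$ with $s\le x_i$, $b\ge y_{j-1}$, and $\mathsf{profit}_B(v)=y_{i-1}-x_j$.

- Suppose $v\in A$. The points $(s,y_i)\in Q(P_i)$ and $(x_{j-1},b)\in Q(P_{j-1})$ lie in $A$. Hence $\mathsf{profit}_A(v)\le y_i-x_{j-1}\le\mathsf{profit}_B(v)+2\delta$.
- Suppose $v\notin A$. Then $v\notin Q(P_i)$, so $b<y_i$, which forces $j=i$. Since $P_i\in U$, we get $\mathsf{profit}_B(v)=y_{i-1}-x_i\ge y_{i-1}-y_i\ge-\delta$. ∎

### 4.2 Halving a Staircase

A *rectangle* is a product of two subintervals of $[0,1]$. The intervals may be open, closed, half-open, or degenerate.

**Lemma 4 (Three Rectangles per Mark).** Take a marking with an even number $m$ of steps, mesh at most $\delta$, and staircase $B$. Let $B'$ be the staircase of $P_0,P_2,\dots,P_m$. For odd $i$, define

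$$
\begin{aligned}
g_i&=y_i-x_i, & N_i&=(x_i,x_{i+1}]\times[y_{i-1},y_i),\\
h_i&=y_i-y_{i-1}, & V_i&=(x_i,x_{i+1}]\times[y_{i-1},1],\\
w_i&=x_{i+1}-x_i, & H_i&=[0,x_{i+1}]\times[y_{i-1},y_i).
\end{aligned}
$$

Then $\mathsf{profit}_{B'}-\mathsf{profit}_B=G-L$, where

$$G=\sum_{i\text{ odd}}g_i\mathbf 1_{N_i},\qquad L=\sum_{i\text{ odd}}\big(h_i\mathbf 1_{V_i}+w_i\mathbf 1_{H_i}\big).$$

All the coefficients $g_i,h_i,w_i$ lie in $[0,1]$, and $L\le2\delta$ everywhere.

*Proof.* By Lemma 1, $\mathsf{profit}_{B'}-\mathsf{profit}_B$ is the sum over odd $i$ of

$$f_{x_{i+1},y_{i-1}}-f_{x_i,y_{i-1}}-f_{x_{i+1},y_i}+f_{x_i,y_i}.$$

Fix $i$ and drop it from $g_i,h_i,w_i$. Let $\alpha,\alpha',\beta,\beta'$ be the indicators of $s\le x_{i+1}$, $s\le x_i$, $b\ge y_{i-1}$, and $b\ge y_i$, respectively. The expression above equals

$$
\begin{aligned}
&(g-h-w)\,\alpha\beta-(g-h)\,\alpha'\beta-(g-w)\,\alpha\beta'+g\,\alpha'\beta'\\
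&\qquad=g(\alpha-\alpha')(\beta-\beta')-h(\alpha-\alpha')\beta-w\,\alpha(\beta-\beta'),
\end{aligned}
$$

which is $g\mathbf 1_{N_i}-h\mathbf 1_{V_i}-w\mathbf 1_{H_i}$. We have $g\ge0$ because $P_i\in U$, and $0\le h,w\le\min\{\delta,1\}$. The columns $V_i$ are pairwise disjoint, and so are the rows $H_i$. Thus $L\le2\delta$. ∎

Call two distributions $\mu,\nu$ on $[0,1]^2$ *$\eta$-close* if $|\sqrt{\mu(R)}-\sqrt{\nu(R)}|\le\eta$ for every rectangle $R$. Multiplying by $\sqrt{\mu(R)}+\sqrt{\nu(R)}$ shows that in this case

$$|\mu(R)-\nu(R)|\le\min\big\{2\eta,\ 2\eta\sqrt{\nu(R)}+\eta^2\big\}.\tag{1}$$

The next statement is the core of the proof. It involves no randomness.

**Proposition 1 (Transfer).** Let $\mu$ and $\nu$ be $\eta$-close, and let $\Gamma$ be a path with $\Pi_\nu(A_\Gamma)=\mathrm{OPT}(\nu)$. If $B$ is the staircase of a marking of $\Gamma$ with $m=2^K$ steps and mesh at most $\varepsilon$, then

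$$\Pi_\mu(B)\ge\mathrm{OPT}(\nu)-2\varepsilon-\big(2\eta+6K\eta\sqrt{m\varepsilon}+3m\eta^2\big).$$

*Proof.* For $0\le k\le K$, keep the marks whose index is a multiple of $2^{K-k}$, and call the resulting staircase $B_k$. This marking has $2^k$ steps and mesh at most $\delta_k=m\varepsilon/2^k$. Lemma 3 gives

$$\mathrm{OPT}(\nu)-2\delta_k\le\Pi_\nu(B_k)\le\mathrm{OPT}(\nu).\tag{2}$$

Fix $k\ge1$, and use Lemma 4 to write $D_k:=\mathsf{profit}_{B_{k-1}}-\mathsf{profit}_{B_k}=G-L$. We have $\nu(G)-\nu(L)\le2\delta_k$ by (2), and $\nu(L)\le2\delta_k$ by Lemma 4. Therefore $\nu(G)+\nu(L)\le6\delta_k$. In other words, $D_k=\sum_{j=1}^rc_j\mathbf 1_{R_j}$ for $r=3\cdot2^{k-1}$ rectangles $R_j$, with

$$|c_j|\le1\qquad\text{and}\qquad\sum_j|c_j|\,\nu(R_j)\le6\delta_k.$$

By (1), Cauchy–Schwarz, and $c_j^2\le|c_j|$,

$$
\begin{aligned}
|\mu(D_k)-\nu(D_k)|&\le2\eta\sum_j|c_j|\sqrt{\nu(R_j)}+r\eta^2\\
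&\le2\eta\sqrt{6r\delta_k}+r\eta^2
\;=\;6\eta\sqrt{m\varepsilon}+3\cdot2^{k-1}\eta^2 .
\end{aligned}
$$

The region $B_0$ is a single quadrant, so $|\Pi_\mu(B_0)-\Pi_\nu(B_0)|\le2\eta$ by (1). Since $\mathsf{profit}_B=\mathsf{profit}_{B_0}-\sum_{k=1}^KD_k$, we obtain

$$|\Pi_\mu(B)-\Pi_\nu(B)|\le2\eta+6K\eta\sqrt{m\varepsilon}+3m\eta^2 .$$

Combining this with (2) for $k=K$ finishes the proof. ∎

### 4.3 The Regret Bound

We need one concentration lemma, which is proved in Section 4.4.

**Lemma 5 (Learning Rectangles).** Let $\nu$ be the empirical distribution of $n$ i.i.d. samples from $\mu$. With probability at least $1-1/n$, the distributions $\mu$ and $\nu$ are $\eta_n$-close, where $\eta_n=5\sqrt{\ln(3n)/n}$.

**Theorem 1 (Regret Bound).** There is an absolute constant $C$ such that the following holds for every $\mu$ and every $T\ge2$. If $\varepsilon_t\ge(t-1)^{-1/2}$ for all $t\ge2$, then Simplify-the-Best-Mechanism has regret at most

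$$2\sum_{t=2}^T\varepsilon_t+C\sqrt{T\log^3T}.$$

In particular, the regret is $O(\sqrt{T\log^3T})$ both for the precisions $\varepsilon_t=200\sqrt{\log^3T/(t-1)}$ of [DDFS25] and for $\varepsilon_t=(t-1)^{-1/2}$.

*Proof.* Any round costs at most $2$. This accounts for round $1$ and for the rounds with $\varepsilon_t>1$.

Consider another round $t=n+1$, and let $\nu$ be the empirical distribution of $v^1,\dots,v^n$. Repeating the last mark changes neither the staircase nor the mesh. So we may assume that the number of steps is $m=2^K\le24/\varepsilon_t\le24\sqrt n$. On the event of Lemma 5, Proposition 1 gives $\Pi_\mu(A^t)\ge\mathrm{OPT}(\nu)-2\varepsilon_t-\rho_n$, where

$$\rho_n=2\eta_n+6\sqrt{24}\,\eta_n\log_2(24\sqrt n)+72\sqrt n\,\eta_n^2=O\!\left(\frac{\ln^{3/2}(3n)}{\sqrt n}\right).$$

Outside that event we still have $\Pi_\mu(A^t)\ge\mathrm{OPT}(\nu)-2$.

For every fixed mechanism $A$ we have $\mathbb E[\mathrm{OPT}(\nu)]\ge\mathbb E[\Pi_\nu(A)]=\Pi_\mu(A)$, and so $\mathbb E[\mathrm{OPT}(\nu)]\ge\mathrm{OPT}(\mu)$. Therefore

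$$\mathrm{OPT}(\mu)-\mathbb E[\Pi_\mu(A^t)]\le2\varepsilon_t+\rho_n+\frac2n .$$

Summing over $n<T$ proves the theorem. ∎

### 4.4 The Sample Complexity of Rectangles

*Proof of Lemma 5.* First fix a rectangle $R$, and let $\theta=\mu(R)$. The Chernoff bound [Hoe63] states that $\Pr[\nu(R)\ge a]$ for $a\ge\theta$, and $\Pr[\nu(R)\le a]$ for $a\le\theta$, are at most $e^{-n\,\mathrm{kl}(a,\theta)}$. From $\ln z\ge1-1/z$ we get

$$\mathrm{kl}(a,\theta)=2a\ln\sqrt{\tfrac a\theta}+(1-a)\ln\tfrac{1-a}{1-\theta}\ge(2a-2\sqrt{a\theta})+(\theta-a)=(\sqrt a-\sqrt\theta)^2 .$$

Hence $|\sqrt{\nu(R)}-\sqrt{\mu(R)}|\le u$ except with probability $2e^{-nu^2}$.

Next, cut each axis at $0$, at $1$, and at the $j/n$-quantiles of the corresponding marginal of $\mu$, for $0<j<n$. This partitions the axis into at most $n+1$ single points and at most $n$ open gaps, each gap having marginal mass at most $1/n$. At most $(3n)^2$ intervals are unions of these pieces. Call the product of two such intervals, one from each axis, a *grid rectangle*.

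Take $u=\sqrt{5\ln(3n)/n}$. By a union bound, the estimate above holds for all grid rectangles except with probability $2(3n)^4(3n)^{-5}\le1/n$. Assume that it does.

Any interval partially covers at most two gaps. So every rectangle $R$ satisfies $R^-\subseteq R\subseteq R^+$ for grid rectangles with $\mu(R^+\setminus R^-)\le4/n$. It follows that

$$\sqrt{\nu(R)}\le\sqrt{\nu(R^+)}\le\sqrt{\mu(R^+)}+u\le\sqrt{\mu(R)}+\tfrac2{\sqrt n}+u .$$

The same argument with $R^-$ gives $\sqrt{\nu(R)}\ge\sqrt{\mu(R)}-2/\sqrt n-u$. Finally, $u+2/\sqrt n\le\eta_n$. ∎
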